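\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bm{u}}
\newcommand{\vb}{\bm{v}}
\newcommand{\fb}{\bm{f}}
\newcommand{\bb}{\bm{b}}
\newcommand{\xb}{\bm{x}}
\newcommand{\pb}{\bm{p}}
\newcommand{\qb}{\bm{q}}
\newcommand{\Xb}{\bm{X}}
\newcommand{\Yb}{\bm{Y}}
\newcommand{\sib}{\bm{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\tL}{\mathrm{L}}
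\newcommand{\thr}{\mathrm{thr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Sharp convergence of Lamb mode decompositions for source problems in elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic source problem in 2D and 3D elastic plates, and the decomposition of its solution in Lamb modes. In 2D, this series was known to converge in $\tL^2$ for internal sources in $\tH^1$ and boundary sources in $\tH^{3/2}$. We prove in both dimensions that it converges unconditionally in $\tL^2$ for all square integrable sources, at every frequency where no propagative mode has zero group velocity. At the remaining frequencies, some smooth sources have no outgoing solution. We find the exact range of Sobolev spaces in which the series converges, the exact range in which it converges unconditionally, and the sharp rates, which are logarithmic at the endpoints. For $\tL^2$ internal sources the series loses two derivatives with respect to the solution, and an explicit summation method recovers them. We also show that Lamb modes do not form a Schauder basis.
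\end{abstract}

\section{Introduction}

This article deals with the modal representation of the wavefield generated by a source in an elastic plate. It sharpens the results of Bonnetier, Niclas and Seppecher \cite{bns}, who use such a representation to recover shape defects from surface measurements. In an acoustic waveguide the modes are orthonormal, an internal source in $\tL^2$ produces a field in $\tH^2_\loc$, and the modal series converges in that space (see \cite{bnsv} for the setting). We determine how much of this remains true in elasticity.

Lamb modes are eigenfunctions of a non self-adjoint problem. They satisfy a bi-orthogonality relation \cite{fraser,pagneux}, and they are complete once generalized modes are added \cite{kirrmann,akian1}; see \cite{ko,shkalikov} for the theory of the underlying operator pencils. Completeness does not imply that modal series converge. As pointed out in \cite{akian1}, the stronger basis property is assumed or conjectured in \cite{bourgeois1,bourgeois2,baronian2}. Well-posedness in a 2D waveguide can be obtained without infinite series, by separating finitely many modes from a decaying remainder \cite{nazarov,akian2} (see also \cite{baronian1}). This approach does not say whether the full series converges where the source acts.

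The closest result is Theorem 2 of \cite{bns}. Outside a set of critical frequencies, and for an internal source $\fb\in\tH^1$ and a boundary source $\bb\in\tH^{3/2}$, it represents the 2D solution by a Lamb series which converges in $\tL^2_\loc$. Theorem 3 of \cite{bns} is a 3D version, stated for $\fb\in\tH^3$. The terms of the series are estimated one by one, and the authors remark that their result is probably not optimal, since $\tL^2$ sources suffice in the scalar case.

We show that the Lamb decomposition holds for all sources in $\tL^2$, but that the full analogue of the scalar result is false. Theorems \ref{th:rate} and \ref{th:range} give the following picture for convergence in $\tH^t$, where $N$ measures the number of modes kept. The conditions are necessary and sufficient, and the rates are sharp.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Source & Convergence & Unconditional conv. & Error\\ \hline
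all $\fb\in\tH^s$, $\bb=0$ & $t\le\min(s,2)$ & $t\le\min(s,3/2)$ & $N^{t-s}(\ln N)^{-2}$ if $s<2$\\
any $\bb\in\tL^2\setminus\{0\}$, $\fb=0$ & $t\le1$ & $t\le1/2$ & $N^{t-1}(\ln N)^{-1/2}$\\ \hline
\end{tabular}
\end{center}
In particular, under the assumptions of \cite{bns} the series converges in the energy norm, and in no better Sobolev norm if $\bb\ne0$. Corollary \ref{co:basis} shows that Lamb modes do not have the basis property. Theorem \ref{th:sum} gives weighted partial sums which do converge in $\tH^2$ for every $\fb\in\tL^2$. Theorem \ref{th:3D} extends the convergence results to 3D plates. The only excluded frequencies are those where a propagative mode has zero group velocity, and we prove that they must be excluded.

We write the remainder of the series as a contour integral of a resolvent, and we use Riesz means to improve convergence. Both ideas are classical for ordinary differential operators \cite{stone}. Green functions and contour integrals were applied to the static counterpart of Lamb modes, the Papkovich--Fadle functions, in \cite{gregory,joseph}. The asymptotic location of the wavenumbers is due to \cite{merkulov}. Our main tool is a formula for the resolvent which remains accurate in the region containing these wavenumbers. It shows that the remainder comes from a boundary layer of width $1/\ln N$. Completeness of the modes is never used.

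In section 2, we define the Lamb decomposition and construct the outgoing solution in 2D. Section 3 contains the convergence results in 2D, and section 4 treats 3D plates.

\section{Outgoing wavefields in a regular 2D waveguide}

This section sets up the problem. The first part of Theorem \ref{th:wp} belongs to the known theory \cite{nazarov,akian2}. We give a short proof because we need the formula for the solution, and because the same argument will serve in 3D.

\subsection{Lamb modes and threshold frequencies}

Let $I=(-h,h)$, $\Omega=\R\times I$ and $\Omega_R=(-R,R)\times I$. The Lam\'e parameters satisfy $\mu>0$ and $3\lambda+2\mu>0$, and $\sib(\ub)=\lambda(\nabla\cdot\ub)\mathrm{Id}+\mu(\nabla\ub+\nabla\ub^T)$. For $\omega>0$, we look for weak solutions $\ub\in\tH^1_\loc(\overline\Omega)$ of
\begin{equation}\label{eq:pb}
\nabla\cdot\sib(\ub)+\omega^2\ub=-\fb\ \text{ in }\Omega,\qquad \pm\sib(\ub)e_z=\bb^\pm\ \text{ on }\{z=\pm h\}.
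\end{equation}
The sources $\fb$ and $\bb=(\bb^+,\bb^-)$ are always square integrable and vanish for $|x|>r$, where $r>0$ is fixed. Constants implied by $\lesssim$ may depend on $\lambda,\mu,h,\omega,r$, on Sobolev indices and on fixed auxiliary functions. The bracket $\langle\cdot,\cdot\rangle$ is bilinear, and $W\otimes W$ is the map $F\mapsto\langle F,W\rangle W$.

For $k\in\C$ and $W=(U,V)$, $\wt W=(\wt U,\wt V)$ in $\tH^1(I)^2$, we set
\[
\langle\cA(k)W,\wt W\rangle=\int_I\lambda(V'-kU)(\wt V'-k\wt U)+2\mu(k^2U\wt U+V'\wt V')+\mu(U'+kV)(\wt U'+k\wt V)-\omega^2W\cdot\wt W.
\]
A triple $F=(g,c^+,c^-)\in\tL^2(I)^2\times\C^2\times\C^2$ acts by $\langle F,W\rangle=\int_Ig\cdot W+c^+\cdot W(h)+c^-\cdot W(-h)$. The equation $\cA(k)W=F$ is a second order system with right-hand side $g$ and boundary conditions
\[
\pm TW(\pm h)=c^\pm,\qquad TW:=\big(\mu(U'+kV),\ (\lambda+2\mu)V'-\lambda kU\big).
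\]
Let $\Theta=\diag(i,1)$ and $\wh\ub(\xi)=\int e^{-i\xi x}\ub\,\dd x$. The Fourier transform of \eqref{eq:pb} is
\[
\cA(\xi)\Theta^{-1}\wh\ub(\xi)=F(\xi):=\Theta^{-1}\big(\wh\fb,\wh\bb^+,\wh\bb^-\big)(\xi).
\]
Korn's inequality on $(0,1)\times I$, applied to $e^{ikx}\Theta W$, gives
\begin{equation}\label{eq:korn}
\langle\cA(k)W,\overline W\rangle+(\omega^2+1)\|W\|_{\tL^2}^2\gtrsim\|W\|_{\tH^1}^2+k^2\|W\|_{\tL^2}^2,\qquad k\in\R.
\end{equation}
Hence $\cA(k)$ is invertible for large real $k$. Since $\cA(k)-\cA(0)$ is compact, the resolvent $\cR(k)=\cA(k)^{-1}$ is meromorphic on $\C$. For large real $k$, \eqref{eq:korn} and the differential system give
\begin{equation}\label{eq:real}
\|\cR(k)F\|_{\tH^1}+|k|\,\|\cR(k)F\|_{\tL^2}\lesssim\|F\|,\qquad \|\cR(k)g\|_{\tH^2}+k^2\|\cR(k)g\|_{\tL^2}\lesssim\|g\|_{\tL^2}.
\end{equation}
Here and below, $g$ also stands for $(g,0,0)$, and $c$ for $(0,c^+,c^-)$. With $S=\diag(1,-1)$, we have $\cR(-k)=S\cR(k)S$. Moreover $\cR(\bar k)$ is the complex conjugate of $\cR(k)$.

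\begin{defi}
The poles $\kappa$ of $\cR$ are the wavenumbers, and the non-zero elements of $\Ker\cA(\kappa)$ are the Lamb modes. We denote by $\Pi_\kappa(k)$ the principal part of $\cR$ at $\kappa$, and by $\gamma$ the form $\langle\cA'(\kappa)\,\cdot,\cdot\rangle$ on $\Ker\cA(\kappa)$. The frequency $\omega$ is a threshold if $\gamma$ is degenerate for some real wavenumber. The set of thresholds is denoted by $\omega_\thr$.
\end{defi}

\begin{prop}\label{pr:res}
Every bounded interval contains finitely many thresholds. If $\gamma$ is non-degenerate at $\kappa\in\C$, and if $(W_j)$ is a $\gamma$-orthogonal basis of $\Ker\cA(\kappa)$, then
\[
\Pi_\kappa(k)=\sum_j\frac{W_j\otimes W_j}{\gamma_j\,(k-\kappa)},\qquad\gamma_j=\gamma(W_j,W_j).
\]
\end{prop}

\begin{proof}
For real $k$, the forms $\cA(k)+\omega^2$ define an analytic family of non-negative self-adjoint operators with compact resolvent. Their eigenvalues can thus be arranged in real-analytic branches $\Lambda_j(k)$, with analytic orthonormal eigenvectors \cite[VII, Theorem 3.9 and Remark 4.22]{kato}. The eigenvalues of $\gamma$ are the slopes $\Lambda_j'(\kappa)$ of the branches with $\Lambda_j(\kappa)=\omega^2$. So $\omega$ is a threshold exactly when $\omega^2$ is a critical value of a branch. By \eqref{eq:korn}, $1+\Lambda_j\gtrsim k^2$ and $|\Lambda_j'|\lesssim1+\Lambda_j$. Therefore only finitely many branches go below a given level, they do so for bounded $k$, and none is constant. This proves the first claim.

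Let $\cR_0,\cR_1$ be the first two Laurent coefficients of $\cR$ at $\kappa$. Then $\cA(\kappa)\cR_0=0$, and $\cA(\kappa)\cR_1+\cA'(\kappa)\cR_0$ equals $\mathrm{Id}$ if the pole is simple and $0$ otherwise. Pairing with $W_j$ excludes the second case and gives the formula in the first.
\end{proof}

Thresholds are thus the frequencies at which a propagative mode has zero group velocity. They are critical in the sense of \cite{bns}. The critical set of \cite{bns} also contains the frequencies with a degenerate non-real wavenumber, which we allow.

Let $\omega\notin\omega_\thr$. The map $S$ sends the modes at $\kappa$ to the modes at $-\kappa$ and changes the sign of $\gamma$. We can therefore choose real modes $(\kappa_j,W_j)_{1\le j\le J}$, with $\kappa_j\in\R$ and $\gamma_j>0$, which are $\gamma$-orthogonal when their wavenumbers agree, and such that
\begin{equation}\label{eq:realpart}
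\sum_{\kappa\in\R}\Pi_\kappa(\xi)=\sum_{j=1}^J\cT_j(\xi),\qquad\cT_j(\xi)=\frac1{\gamma_j}\left(\frac{W_j\otimes W_j}{\xi-\kappa_j}-\frac{SW_j\otimes SW_j}{\xi+\kappa_j}\right).
\end{equation}
These are the right-going propagative modes; $\kappa_j$ may have either sign. We list the wavenumbers with positive imaginary part as $(\kappa_n)_{n>J}$, by increasing imaginary part, and we set $\cT_n=\Pi_{\kappa_n}+\Pi_{-\kappa_n}$. We write $\cT_n^+$ and $\cR^+$ for the distributions on $\R$ obtained by replacing $\kappa_j$ with $\kappa_j+i0$ in the fractions \eqref{eq:realpart}.

\begin{defi}
The Lamb decomposition associated with $(\fb,\bb)$ is the series $\sum_n\ub_n$, where $\wh\ub_n=\Theta\cT_n^+F$.
\end{defi}

For a simple mode $(U,V)$ with wavenumber $\kappa$ and $\gamma=\gamma(W,W)$, Proposition \ref{pr:res} gives $\ub_n=(A(x)U(z),B(x)V(z))$, where $A$ and $B$ are the outgoing solutions of
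\begin{equation}\label{eq:ode}
A''+\kappa^2A=-\kappa G_1-G_2',\qquad B''+\kappa^2B=G_1'-\kappa G_2.
\end{equation}
Here $G_1=\frac2\gamma\langle(\fb,\bb),(U,0)\rangle$ and $G_2=\frac2\gamma\langle(\fb,\bb),(0,V)\rangle$. This is the series of \cite[Theorem 2]{bns}, whose normalizing constant is $J_n=i\gamma/2$.

\subsection{The outgoing solution}

\begin{defi}
A wavefield $\ub$ is outgoing if there are constants $A_j^\pm$ such that
\[
\ub-\sum_{j=1}^JA_j^\pm e^{i\kappa_j|x|}(\pm iU_j,V_j)\in\tH^1(\{\pm x>0\}\times I).
\]
\end{defi}

Such a field satisfies $\|\ub\|_{\tH^1(\Omega_R)}=\cO(R^{1/2})$.

\begin{theorem}\label{th:wp}
(i) If $\omega\notin\omega_\thr$, problem \eqref{eq:pb} has a unique outgoing solution. It is given by $\wh\ub=\Theta\cR^+F$, and for every $s\ge0$,
\begin{equation}\label{eq:reg}
\|\ub\|_{\tH^{s+2}(\Omega_r)}\lesssim\|\fb\|_{\tH^s(\Omega)}+\|\bb\|_{\tH^{s+1/2}}.
\end{equation}
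(ii) If $\omega\in\omega_\thr$, there is $\fb\in\mathcal C_c^\infty(\Omega_r)$ such that every solution of \eqref{eq:pb} with $\bb=0$ satisfies $\|\ub\|_{\tH^1(\Omega_R)}\gtrsim R^{3/2}$ for large $R$.
\end{theorem}

\begin{proof}
Let $\chi\in\mathcal C_c^\infty(-1,1)$ be real and equal to $1$ near $0$, and let $\chi_R(x)=\chi(|x|/R)$.

{\it Step 1. Uniqueness.} For real $k,W,\wt W$, the fields $\vb=e^{ikx}\Theta W$ and $\wt\vb=e^{ikx}\Theta\wt W$ satisfy
\begin{equation}\label{eq:flux}
\int_I\sib(\vb)e_x\cdot\overline{\wt\vb}-\vb\cdot\overline{\sib(\wt\vb)}e_x=i\langle\cA'(k)W,\wt W\rangle,
\end{equation}
as one sees by expanding both sides. Let $\ub$ be an outgoing solution with zero sources. Testing with $\chi_R\overline\ub$ gives $\Imag\int\sib(\ub)\nabla\chi_R\cdot\overline\ub=0$. We let $R\to\infty$. The terms containing the $\tH^1$ remainder are $\cO(R^{-1/2})$. The products of modes with different wavenumbers tend to $0$ by the Riemann--Lebesgue lemma. By \eqref{eq:flux}, what remains is $\sum_{j,\pm}\gamma_j|A_j^\pm|^2=0$. Hence $\ub\in\tH^1(\Omega)$, and $\cA(\xi)\Theta^{-1}\wh\ub(\xi)=0$ almost everywhere. It follows that $\ub=0$.

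{\it Step 2. Existence.} Since $\cA(\kappa_j)W_j=0$, we have $\cA\cR^+=\mathrm{Id}$, so $\wh\ub=\Theta\cR^+F$ defines a solution. The function $F$ is smooth, and its derivatives are bounded by the $\tL^2$ norms of the sources. Let $\chi_+$ be a smooth function equal to $0$ for $x<0$ and to $1$ for $x>1$. The Fourier transform of $i\chi_+(x)e^{i\kappa x}$ is $\wh{\chi_+'}(\xi-\kappa)/(\xi-\kappa-i0)$. We subtract from $\ub$ the fields
\[
i\gamma_j^{-1}\langle F(\kappa_j),W_j\rangle\,\chi_+(x)e^{i\kappa_jx}\Theta W_j
\]
and their counterparts for $x<0$. The Fourier transform of the difference is locally bounded with values in $\tH^1(I)^2$, and it is controlled by \eqref{eq:real} at infinity. So the difference lies in $\tH^1(\Omega)$. Thus $\ub$ is outgoing, and $\|\ub\|_{\tH^1(\Omega_{r+1})}\lesssim\|\fb\|_{\tL^2}+\|\bb\|_{\tL^2}$. Local elliptic regularity for the traction problem \cite[Theorem 4.18]{mclean} gives \eqref{eq:reg} for integer $s$, and interpolation gives the other cases.

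{\it Step 3. Thresholds.} Let $W_0\ne0$ lie in the radical of $\gamma$ at a real wavenumber $\kappa$. By the Fredholm alternative, there is $W_1$ with $\cA(\kappa)W_1+\cA'(\kappa)W_0=0$. We set
\[
\vb_R=e^{i\kappa x}\Theta(\chi_RW_0-i\chi_R'W_1).
\]
When $\cA(-i\partial_x)\Theta^{-1}$ is applied to $\vb_R$, the terms in $\chi_R$ and $\chi_R'$ cancel. The result is $\cO(R^{-2})$ in the dual of $\tH^1(I)^2$, and it vanishes for $|x|>R$. Testing \eqref{eq:pb} with $\overline{\vb_R}$ gives $|\int\fb\cdot\overline{\vb_R}|\lesssim R^{-3/2}\|\ub\|_{\tH^1(\Omega_R)}$. For large $R$ the left-hand side does not depend on $R$, and we can choose $\fb$ so that it is not zero.
\end{proof}

\section{Convergence of the Lamb decomposition in 2D}

We now compare the outgoing solution with its Lamb decomposition. For large integers $N$, we set
\[
\rho=\frac{\pi N}{2h},\qquad\ell=\frac{\ln(2\pi N)}{2h},\qquad\ub^N=\sum_{\Imag\kappa_n<\rho}\ub_n,\qquad E_N(\xi)=\cR(\xi)-\sum_{|\Imag\kappa|<\rho}\Pi_\kappa(\xi).
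\]
Proposition \ref{pr:roots} will show that $\ub^N$ has $2N+\cO(1)$ terms. The function $E_N$ has no real pole, and the Fourier transform of $\ub-\ub^N$ is $\Theta E_NF$. We first describe $\cR(k)$ for large $k$, then we estimate $E_N$.

\subsection{The resolvent for large wavenumbers}

Let $MW(z)=SW(-z)$ and $MF=(Mg,Sc^-,Sc^+)$. This involution commutes with $\cR(k)$ and with $S$. It is therefore enough to consider data of parity $\eps=\pm1$, meaning $MF=\eps F$. We write $y=h-z$ for the depth, and
\[
\pb=(1,1)^T,\qquad\qb=S\pb,\qquad\delta=\frac{\omega^2}\mu-\frac{\omega^2}{\lambda+2\mu}>0,\qquad\nu=\frac\delta{4\omega^2}.
\]
In this subsection $|k|$ is large, $a:=\Real k\ge0$ and $\langle a\rangle=1+a$. The symbol $\cO(k^{-j})$ denotes a function, holomorphic in $k$, which is bounded by $C|k|^{-j}$ together with each of its $y$-derivatives, for $y$ in bounded sets.

\begin{prop}\label{pr:struct}
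There are a continuous matrix function $\Gamma$ on $\R$, scalars $\Delta_\eps$ and operators $K_\eps$, depending on $k$, with
\begin{align}
\Gamma(y)&=S\Gamma(-y)S=e^{-ky}\big(-\nu y\,\qb\pb^T+\cO(k^{-1})\big),\qquad y\ge0,\label{eq:Gamma}\\
\Delta_\eps&=1+4\eps hk\,e^{-2hk}\big(1+\cO(k^{-1})\big),\label{eq:Delta}\\
K_\eps c&=\frac1{\Delta_\eps}(1+\eps M)\Big[e^{-ky}\Big(-\frac y{2\mu}\pb\qb^T+\cO(k^{-1})+e^{-2hk}\cO(1)\Big)c\Big],\qquad c\in\C^2,\label{eq:K}
\end{align}
and with the following property. If $\Delta_+\Delta_-\ne0$, then $\cA(k)$ is invertible. If moreover $F$ has parity $\eps$, and $\wt g$ is a compactly supported extension of $g$ of the same parity, then
\begin{equation}\label{eq:R}
\cR(k)F=\Gamma*\wt g+K_\eps(c^+-\tau),\qquad\tau=T(\Gamma*\wt g)(h).
\end{equation}
When $\wt g$ is the extension by zero,
\begin{equation}\label{eq:tau0}
\tau=\int_0^{2h}e^{-ky}\big(2\mu\nu k\,y\,\qb\pb^T+\cO(1)\big)g(h-y)\,\dd y.
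\end{equation}
\end{prop}

\begin{proof}
Let $\alpha^2=k^2-\omega^2/(\lambda+2\mu)$ and $\beta^2=k^2-\omega^2/\mu$, with $\alpha,\beta=k+\cO(k^{-1})$. Since $\alpha-\beta=\delta/(\alpha+\beta)$,
\begin{equation}\label{eq:diff}
e^{-\alpha y}-e^{-\beta y}=e^{-ky}\Big(-\frac{\delta y}{2k}+\cO(k^{-2})\Big).
\end{equation}
The functions $(k,\alpha)e^{\alpha z}$ and $(\beta,k)e^{\beta z}$ solve the homogeneous system. Their amplitudes and tractions are the columns of
\[
\mathsf C=\begin{pmatrix}k&\beta\\\alpha&k\end{pmatrix},\qquad\mathsf B=\mu\begin{pmatrix}2k\alpha&k^2+\beta^2\\k^2+\beta^2&2k\beta\end{pmatrix},\qquad\det\mathsf B=2\mu^2\delta k^2+\cO(1).
\]

{\it Step 1. The line.} For $y\ge0$, we define $\Gamma(y)=S\Gamma(-y)S$ and
\[
\Gamma(-y)=\frac1{2\omega^2}\left[\frac{e^{-\alpha y}}\alpha\begin{pmatrix}k\\\alpha\end{pmatrix}(k,\,-\alpha)+\frac{e^{-\beta y}}\beta\begin{pmatrix}\beta\\k\end{pmatrix}(-\beta,\,k)\right].
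\]
The matrix $\Gamma(0)=\frac{k^2-\alpha\beta}{2\omega^2}\diag(\alpha^{-1},\beta^{-1})$ is diagonal and $\cO(k^{-1})$. The diagonal entries of $T\Gamma(0^-)$ equal $1/2$, and $T\Gamma(0^+)=-S\,T\Gamma(0^-)S$. So $\Gamma$ is continuous and $T\Gamma$ jumps by $-\mathrm{Id}$, which means that $\Gamma$ is a fundamental solution. Writing $e^{-\alpha y}=e^{-\beta y}+(e^{-\alpha y}-e^{-\beta y})$ and using \eqref{eq:diff}, we get \eqref{eq:Gamma}. Formula \eqref{eq:tau0} follows, because $T(\qb e^{-kz})=-2\mu k\,\qb e^{-kz}$.

{\it Step 2. The half-line.} Let $\Xi(y)=\diag(e^{-\alpha y},e^{-\beta y})$, $P(y)=\mathsf C\,\Xi(y)\mathsf B^{-1}$ and $Q(y)=\mathsf B\,\Xi(y)\mathsf B^{-1}$. The function $P(h-z)c$ solves the homogeneous system and has traction $Q(h-z)c$. With $\mathsf E=\diag(1,0)$, direct computation gives
\[
\mathsf C\mathsf B^{-1}=\frac\mu{\det\mathsf B}\begin{pmatrix}\beta\omega^2/\mu&k(2\alpha\beta-k^2-\beta^2)\\k(2\alpha\beta-k^2-\beta^2)&\alpha\omega^2/\mu\end{pmatrix}=\cO(k^{-1}),
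\]
\[
\mathsf C\mathsf E\mathsf B^{-1}=\frac k{\mu\delta}\big(\pb\qb^T+\cO(k^{-2})\big),\qquad\mathsf B\mathsf E\mathsf B^{-1}=\frac{2k^2}\delta\big(\pb\qb^T+\cO(k^{-2})\big).
\]
As $\Xi(y)=e^{-\beta y}\mathrm{Id}+(e^{-\alpha y}-e^{-\beta y})\mathsf E$, we obtain
\[
P(y)=e^{-ky}\Big(-\frac y{2\mu}\pb\qb^T+\cO(k^{-1})\Big),\qquad Q(y)=e^{-ky}\big(-ky\,\pb\qb^T+\cO(1)\big).
\]

{\it Step 3. The interval.} The traction of $(1+\eps M)[P(y)c]$ at $z=h$ is $(\mathrm{Id}+\eps G)c$, where
\[
G=-SQ(2h)=e^{-2hk}\big(2hk\,\qb\qb^T+\cO(1)\big),\qquad\det G=-e^{-2h(\alpha+\beta)}.
\]
Hence $\Delta_\eps:=\det(\mathrm{Id}+\eps G)=1+\eps\operatorname{tr}G+\det G$ satisfies \eqref{eq:Delta}. We set
\[
K_\eps c=\Delta_\eps^{-1}(1+\eps M)\big[P(y)(\mathrm{Id}+\eps\adj G)c\big],
\]
which has traction $c$ at $z=h$. We have $\adj(\qb\qb^T)=\pb\pb^T$ and $\qb^T\pb=0$. The term of size $ke^{-2hk}$ in $P(y)\adj G$ therefore cancels, and \eqref{eq:K} follows. The right-hand side of \eqref{eq:R} solves $\cA(k)W=F$. So $\cA(k)$ has dense range, and it is invertible since it is Fredholm of index $0$.
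\end{proof}

\begin{prop}\label{pr:roots}
Up to finitely many, the wavenumbers are $\pm k_m$ and $\pm\overline{k_m}$, where $m$ runs over the large integers and
\[
2hk_m=\ln(2\pi m)+i\pi(m+\tfrac12)+\cO(m^{-1}\ln m).
\]
Each $k_m$ is a simple pole with a single mode, of parity $\eps=(-1)^{m+1}$. For data of this parity, $\Res_{k_m}\cR F=K_m(c^+-\tau_m)$, where $\tau_m$ is the value of $\tau$ at $k_m$ and
\begin{equation}\label{eq:Km}
K_mc=(1+\eps M)\Big[e^{-k_my}\Big(-\frac y{4\mu h}\pb\qb^T+\cO(m^{-1})\Big)c\Big].
\end{equation}
The residue vanishes on data of the other parity.
\end{prop}

\begin{proof}
At a zero of $\Delta_\eps$ we have $a=\cO(\ln|k|)$, and by conjugation we may assume $\Imag k>0$. The equation reads $2hk=\log(4hk)+i\pi m+\cO(k^{-1})$ with $(-1)^m=-\eps$. This forces the stated expansion, and Rouch\'e's theorem gives exactly one simple zero for each large $m$. At this zero, $\Delta_\eps'=2h+\cO(m^{-1})$, $e^{-2hk}=\cO(m^{-1})$ and $\Delta_{-\eps}\ne0$. Formula \eqref{eq:Km} then follows from \eqref{eq:K}. The residue has rank one, because $\adj(\mathrm{Id}+\eps G)$ has. Finally, letting $k\to k_m$ in $W=\cR(k)\cA(k)W$ shows that every mode lies in the range of the residue, and that $\gamma\ne0$.
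\end{proof}

Unless stated otherwise, $\wt g$ is now given by a fixed extension operator. We choose it to commute with $M$, to be bounded on $\tH^s$ for $0\le s\le2$, and to produce functions supported in a fixed interval. In \eqref{eq:R} we may replace $\Gamma$ by $\Gamma_0$, its product with a fixed cut-off function. We denote by $\zeta$ the Fourier variable dual to $z$, and we set
\[
D=1+\min_\pm|k\pm i\zeta|,\qquad\eta=\tfrac12\ \text{ if }s<1,\qquad\eta=1\ \text{ if }s\ge1.
\]

\begin{prop}\label{pr:tau}
We have $|\wh\Gamma_0(\zeta)|\lesssim D^{-2}$, and for $0\le s\le2$,
\begin{equation}\label{eq:tau}
|\tau|\lesssim\int_\R\frac{|k|+D}{D^2}\,|\wh{\wt g}(\zeta)|\,\dd\zeta\lesssim\big(|k|^{1-s}\langle a\rangle^{-3/2}+|k|^{-\eta}\big)\|g\|_{\tH^s}.
\end{equation}
The region $|\zeta|\le|k|/2$ contributes at most $C|k|^{-\eta}\|g\|_{\tH^s}$ to the integral.
\end{prop}

\begin{proof}
By \eqref{eq:Gamma}, $\Gamma_0$ is bounded, which settles the case $D\le2$. Otherwise, two integrations by parts on each half-line give
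\[
\wh\Gamma_0(\zeta)=\frac{2k\,\Gamma(0)}{(k+i\zeta)(k-i\zeta)}+\cO(D^{-2})=\cO(D^{-2}).
\]
The symbol of $T$ is bounded by $C(|k|+|\zeta|)\lesssim|k|+D$, whence the first inequality in \eqref{eq:tau}. For $|\zeta|\le|k|/2$, the weight in the integral is $\cO(|k|^{-1})$. For $|\zeta|\ge|k|/2$, it is at most $C|k|\langle a\rangle^{-1}D^{-1}$, and $\int D^{-2}\dd\zeta\lesssim\langle a\rangle^{-1}$. We conclude in both regions by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The remainder of the decomposition}

On the half-lines $k=a\pm i\rho$, $a\ge0$, the number $e^{-2hk}$ is real. For $a\le\rho$, the argument of $\Delta_\eps-1$ thus stays away from $0$ and $\pi$. For $a\ge\rho$ and $|\Imag k|\le\rho$, $\Delta_\eps-1$ is small. In both cases,
\[
|\Delta_\eps|^{-1}\lesssim w(k):=\big(1+|k|e^{-2ha}\big)^{-1}.
\]
On these sets, \eqref{eq:K} becomes
\begin{equation}\label{eq:K2}
K_\eps c=(1+\eps M)\Big[e^{-ky}\Big(-\frac y{2\mu\Delta_\eps}\pb\qb^T+\cO(k^{-1})\Big)c\Big].
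\end{equation}
Differentiating and interpolating, we get for $0\le t\le2$
\begin{equation}\label{eq:Knorm}
\|K_\eps c\|_{\tH^t(I)}\lesssim|k|^t\big(w\langle a\rangle^{-3/2}+|k|^{-1}\langle a\rangle^{-1/2}\big)|c|.
\end{equation}
On the half-lines, $w\lesssim N^{-1/2}$ for $a\le\ell/2$, so that
\begin{equation}\label{eq:w}
\int_0^\rho w\,\langle a\rangle^{-j}\dd a\lesssim\ell^{1-j}\qquad(j>1).
\end{equation}
The above bounds show that $\cR(k)F\to0$ in $\tL^2$ as $|\Real k|\to\infty$ in the strip $|\Imag k|\le\rho$. We apply the residue theorem to $\cR(k)/(k-\xi)$ in this strip, and we use $\cR(-k)=S\cR(k)S$. For every real $\xi$, this gives
\begin{equation}\label{eq:contour}
E_N(\xi)=\frac1{2\pi i}\int_{\mathcal C}\left(\frac{\cR(k)}{k-\xi}+\frac{S\cR(k)S}{k+\xi}\right)\dd k.
\end{equation}
Here $\mathcal C$ consists of the half-line $a-i\rho$ oriented to the right and the half-line $a+i\rho$ oriented to the left.

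\begin{prop}\label{pr:upper}
Uniformly in $\xi\in\R$,
\begin{align}
\|E_N(\xi)g\|_{\tH^t}&\lesssim N^{t-s}\ell^{-2}\|g\|_{\tH^s},&&0\le t\le s<2,\label{eq:up1}\\
\|E_N(\xi)g\|_{\tH^2}&\lesssim\ell^{-1/2}\|g\|_{\tH^2},\label{eq:up2}\\
\|E_N(\xi)c\|_{\tH^t}+|\xi|^t\|E_N(\xi)c\|_{\tL^2}&\lesssim N^{t-1}\ell^{-1/2}|c|,&&0\le t\le1.\label{eq:up3}
\end{align}
\end{prop}

\begin{proof}
We insert \eqref{eq:R} in \eqref{eq:contour}. On $\mathcal C$ we have $|k\mp\xi|\ge\rho$, and H\"older's inequality gives
\begin{equation}\label{eq:far}
\int_\rho^\infty\frac{a^{-j}\,\dd a}{|k\mp\xi|}\lesssim\rho^{-j}\qquad(j>0).
\end{equation}
Let $0\le t\le s\le2$. The term $\Gamma_0*\wt g$ contributes a Fourier multiplier in $z$. By Proposition \ref{pr:tau}, this multiplier is bounded by
\[
C\rho^{-1}\int_0^\infty D^{-2}\dd a\lesssim\rho^{-1}\big(1+\big||\zeta|-\rho\big|\big)^{-1}.
\]
Its norm from $\tH^s$ to $\tH^t$ is therefore $\cO(\rho^{-2}+\rho^{t-s-1})$.

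For the term $K_\eps\tau$, we use \eqref{eq:tau}, \eqref{eq:Knorm} and \eqref{eq:w}. The part $a\le\rho$ has norm at most a constant times
\[
\rho^{t-1}\int_0^\rho\big(w\langle a\rangle^{-3/2}+\rho^{-1}\langle a\rangle^{-1/2}\big)\big(\rho^{1-s}\langle a\rangle^{-3/2}+\rho^{-\eta}\big)\dd a\lesssim\rho^{t-s}\ell^{-2}+\rho^{t-1-\eta}\ell^{-1/2}.
\]
Since $t\le1+\eta$, \eqref{eq:far} shows that the part $a\ge\rho$ is $\cO(\rho^{t-s-2}+\rho^{t-3/2-\eta})$. If $s<2$, then $s<1+\eta$ and $\rho^{t-s}\ell^{-2}$ dominates all the other terms. This proves \eqref{eq:up1}, and the case $t=s=2$ gives \eqref{eq:up2}.

For boundary data, only $K_\eps c^+$ is present, and the same computation bounds the first term of \eqref{eq:up3}. For the second term with $t=1$, we use $|\xi|/|k\mp\xi|\le1+|k|/|k\mp\xi|$ and $\int_0^\infty\|K_\eps c\|_{\tL^2}\dd a\lesssim\ell^{-1/2}|c|$. The case $0<t<1$ follows from the cases $t=0$ and $t=1$.
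\end{proof}

To show that these bounds are attained, we fix $\phi\in\mathcal C_c^\infty(0,1)$, non-negative and non-zero. We set
\[
\phi_N(z)=e^{i\rho y}\phi(\ell y),\qquad\Phi(\varsigma)=\int_0^1ye^{-\varsigma y}\phi(y)\,\dd y>0,\qquad g_N=(1+M)(0,\phi_N).
\]

\begin{prop}\label{pr:asym}
Let $\xi\in\R$ be fixed and let $N\to\infty$.

(a) In $\tH^t(I)$, for $t=0$ and $t=1$,
\[
E_N(\xi)c=-\frac1{\pi\mu\rho}\sum_\pm\cos\big(\rho(h\mp z)\big)e^{-\ell(h\mp z)}Sc^\pm+o(N^{t-1}\ell^{-1/2}).
\]

(b) For the constant function $g=(0,1)$, in $\tL^2(I)$,
\[
E_N(\xi)g=-\frac1{\pi\mu\rho^2}\sum_\pm\sin\big(\rho(h\mp z)\big)e^{-\ell(h\mp z)}g+o(N^{-2}\ell^{-1/2}).
\]
Moreover $\|E_N(\xi)g\|_{\tL^2}\lesssim N^{-2}\ell^{-1/2}$ uniformly in $\xi$.

(c) $\displaystyle\ell^3\langle E_N(\xi)g_N,g_N\rangle\longrightarrow\frac{4i\nu}\pi\int_1^\infty\Phi(\varsigma)^2\dd\varsigma\ne0$.
\end{prop}

\begin{proof}
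We write $a=\ell\varsigma$ and fix $Z>1$. The proof of Proposition \ref{pr:upper} shows that the parts $\varsigma\le1/2$ and $\varsigma\ge Z$ of \eqref{eq:contour} contribute a fraction $o(1)+\cO(Z^{-1/2})$ of the bounds \eqref{eq:up1} and \eqref{eq:up3}. We may thus work on $1/2\le\varsigma\le Z$, and let $Z\to\infty$ at the end. On this range, $k$, $k-\xi$ and $k+\xi$ are all equivalent to $i\Imag k$. Also $|\Delta_\eps-1|\sim(2\pi N)^{1-\varsigma}$, so that $1/\Delta_\eps$ is bounded and tends to $\mathbf 1_{\varsigma>1}$ for $\varsigma\ne1$. The $\cO(k^{-1})$ term of \eqref{eq:K2} and the $\cO(1)$ term of \eqref{eq:tau0} give contributions which are smaller by a power of $N$.

(a) We have $\pb\qb^T+S\pb\qb^TS=2S$, and $\dd k/(2\pi ik)\sim\dd a/(2\pi\rho)$ on both half-lines. For data of parity $\eps$, dominated convergence in $\varsigma$ shows that the leading term is $1+\eps M$ applied to
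\[
-\frac{Sc^+}{2\pi\mu\rho}\big(e^{i\rho y}+e^{-i\rho y}\big)\int_\ell^\infty ye^{-ay}\dd a=-\frac{Sc^+}{\pi\mu\rho}\cos(\rho y)e^{-\ell y}.
\]
Since $c^-=\eps Sc^+$, this is the stated formula.

(b) The constant function $g/(\mu\beta^2)$ solves the system and has traction $k\beta^{-2}e_1$, where $e_1=(1,0)$. Hence
\begin{equation}\label{eq:const}
\cR(k)g=\frac g{\mu k^2-\omega^2}-\frac k{\beta^2}K_-e_1.
\end{equation}
The first term is rational with all its poles inside the strip, so it does not contribute to $E_N$. The second is a boundary term with an extra factor of size $1/|k|$, which gives the uniform bound. As $Sg=-g$, the leading part of the integrand is
\[
-k^{-2}(1-S)K_-e_1\sim-\frac1{\mu\rho^2\Delta_-}(1-M)\big[ye^{-ky}g\big].
\]
We integrate as in (a).

(c) We use the extension by zero. The term $\Gamma_0*\wt g_N$ contributes $\cO(\rho^{-1}\|g_N\|_{\tL^2}^2)$, and $\|g_N\|_{\tL^2}^2\lesssim\ell^{-1}$. By \eqref{eq:tau0} and \eqref{eq:K2},
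\[
-\langle K_+\tau,g_N\rangle=\frac{4\nu k}{\Delta_+}Y(k)^2+\cO(1),\qquad Y(k)=\int_0^{2h}ye^{-ky}\,\pb\cdot g_N(h-y)\,\dd y.
\]
The part of $g_N$ located near $z=-h$ contributes $\cO(N^{-1/2})$ to $Y$. Thus $\ell^2Y\to\Phi(\varsigma)$ on the upper half-line. On the lower one, $\ell^2Y\to0$ by the Riemann--Lebesgue lemma. Since $Sg_N=-g_N$, the two terms of \eqref{eq:contour} have the same limit, and the result follows.
\end{proof}

\subsection{Rate and range of convergence}

From now on $\omega\notin\omega_\thr$, and $\ub$ is the outgoing solution. The norm of a function which does not belong to the space considered is infinite.

\begin{theorem}\label{th:rate}
Let $N$ be large enough.

(i) If $\bb=0$, then
\begin{align*}
\|\ub-\ub^N\|_{\tH^t(\Omega)}&\lesssim N^{t-s}(\ln N)^{-2}\|\fb\|_{\tH^s(\Omega)},\qquad0\le t\le s<2,\\
\|\ub-\ub^N\|_{\tH^2(\Omega)}&\lesssim(\ln N)^{-1/2}\|\fb\|_{\tH^2(\Omega)}.
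\end{align*}

(ii) Both rates are sharp. There are non-zero sources $\fb_N\in\mathcal C_c^\infty(\Omega_r)$ for which, for all $t\ge0$ and $s\in\R$,
\[
\|\ub-\ub^N\|_{\tH^t(\Omega_r)}\gtrsim N^{t-s}(\ln N)^{-2}\|\fb_N\|_{\tH^s(\R^2)}.
\]
There is a smooth internal source for which $\|\ub-\ub^N\|_{\tH^t(\Omega_r)}\gtrsim N^{t-2}(\ln N)^{-1/2}$ for all $t\ge0$.

(iii) If $\fb=0$, then
\[
\|\ub-\ub^N\|_{\tH^t(\Omega)}\lesssim N^{t-1}(\ln N)^{-1/2}\|\bb\|_{\tL^2},\qquad0\le t\le1.
\]
For every $\bb\ne0$ and every $t\ge0$, $\liminf_NN^{1-t}(\ln N)^{1/2}\|\ub-\ub^N\|_{\tH^t(\Omega_r)}>0$. In the energy norm,
\begin{equation}\label{eq:equiv}
\lim_{N\to\infty}\sqrt{\ln N}\,\|\ub-\ub^N\|_{\tH^1(\Omega)}=\frac{\sqrt{2h}}{2\pi\mu}\|\bb\|_{\tL^2}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1. Upper bounds.} The square of the norm of $\vb$ in $\tH^t(\Omega)$ is equivalent to
\[
\int_\R\|\wh\vb\|^2_{\tH^t(I)}+|\xi|^{2t}\|\wh\vb\|^2_{\tL^2(I)}\,\dd\xi.
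\]
Moreover $\int|\xi|^{2t}\|\wh\fb\|^2_{\tH^{s-t}(I)}\dd\xi\lesssim\|\fb\|_{\tH^s(\Omega)}^2$. We apply Proposition \ref{pr:upper} with the indices $(t,s)$ and $(0,s-t)$, and we obtain (i). The upper bound in (iii) follows from \eqref{eq:up3}.

By \eqref{eq:up3} and dominated convergence, the expansion (a) can be integrated in $\xi$, and the $x$-derivative of $\ub-\ub^N$ is $o(\ell^{-1/2})$ in $\tL^2(\Omega)$. Hence $\|\ub-\ub^N\|^2_{\tH^1(\Omega)}$ is equivalent to
\[
\frac{\|\bb\|^2_{\tL^2}}{\pi^2\mu^2}\int_0^\infty\sin^2(\rho y)e^{-2\ell y}\dd y\sim\frac{\|\bb\|^2_{\tL^2}}{4\pi^2\mu^2\ell},
\]
which is \eqref{eq:equiv}.

{\it Step 2. Lower bounds.} Let $\psi\in\mathcal C_c^\infty(-r,r)$ be a fixed scalar or vector function. The Fourier transform of $\phi_N$ is concentrated at $|\zeta|=\rho$ and decays rapidly at scale $\ell$. Therefore
\begin{equation}\label{eq:packet}
\|\psi\phi_N\|_{\tH^s(\R^2)}\lesssim N^s\ell^{-1/2}\quad(s\in\R),\qquad\|\vb\|_{\tH^t(\Omega_r)}\gtrsim N^t\ell^{1/2}\Big|\int_\Omega\vb\cdot\psi\phi_N\Big|\quad(t\ge0),
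\end{equation}
the second bound following from the first by duality. The same holds with $g_N$ in place of $\phi_N$.

Take $\psi$ real, scalar and non-zero, and $\fb_N=\psi g_N$. By (c), \eqref{eq:up1} and dominated convergence,
\[
\Big|\int_\Omega(\ub-\ub^N)\cdot\fb_N\Big|=\frac1{2\pi}\Big|\int_\R|\wh\psi|^2\langle E_Ng_N,g_N\rangle\,\dd\xi\Big|\gtrsim\ell^{-3}.
\]
With \eqref{eq:packet}, this gives the first bound of (ii). For $\fb=(0,\psi(x))$, (b) shows that the integral of $\ub-\ub^N$ against $(0,\psi)\phi_N$ has size $N^{-2}\ell^{-1}$, which gives the second bound. Finally let $\bb\ne0$, say $\bb^+\ne0$, and choose a vector function $\psi$ with $\int S\bb^+\cdot\psi\ne0$. By (a), the integral of $\ub-\ub^N$ against $\psi\phi_N$ has size $N^{-1}\ell^{-1}$. This gives the lower bound in (iii).
\end{proof}

\begin{theorem}\label{th:range}
Let $s,t\ge0$.

(i) The series $\sum\ub_n$ converges to $\ub$ in $\tH^t(\Omega_r)$ for all $\fb\in\tH^s(\Omega)$, with $\bb=0$, if and only if $t\le\min(s,2)$. It does so unconditionally if and only if $t\le\min(s,3/2)$.

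(ii) Let $\fb=0$ and $\bb\ne0$. The series converges to $\ub$ in $\tH^t(\Omega_r)$ if and only if $t\le1$. It does so unconditionally if and only if $t\le1/2$.

In particular, for all square integrable sources, $\ub=\sum\ub_n$ unconditionally in $\tL^2(\Omega_r)$.
\end{theorem}

\begin{proof}
The symbol of the term attached to $k_m$ is
\begin{equation}\label{eq:term}
\frac{\Res_{k_m}\cR}{\xi-k_m}-\frac{S(\Res_{k_m}\cR)S}{\xi+k_m},
\end{equation}
and the symbol attached to $-\overline{k_m}$ is its complex conjugate. By Proposition \ref{pr:roots}, it is enough to estimate functions of the form $K_md_m$, with $d_m=(c^+-\tau_m)/(\xi\mp k_m)$. We note that
\begin{equation}\label{eq:den}
(1+|\xi|)^t\,|\xi\mp k_m|^{-1}\lesssim m^{t-1},\qquad0\le t\le1.
\end{equation}

{\it Step 1. Convergence.} We have $\|K_md\|_{\tH^t}\lesssim m^t(\ln m)^{-3/2}|d|$. By \eqref{eq:tau} and \eqref{eq:den}, $\ub_n\to0$ in $\tH^t(\Omega)$ when $t\le s\le2$ in case (i), and when $t\le1$ in case (ii). Each late partial sum differs from some $\ub^N$ by at most one term. So the conditions for convergence are sufficient by Theorem \ref{th:rate}. They are necessary by the lower bounds of that theorem, combined with the Banach--Steinhaus theorem when $t>s$.

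{\it Step 2. Unconditional convergence.} We claim that for $0\le t\le2$ and every finite set of indices,
\begin{equation}\label{eq:bessel}
\Big\|\sum K_md_m\Big\|^2_{\tH^t(I)}\lesssim\sum\frac{m^{2t}}{(\ln m)^2}|d_m|^2.
\end{equation}
The Gram matrix of the functions $(\ln m)\,ye^{-k_my}$ in $\tL^2(0,\infty)$ has entries of modulus
\[
\frac{2\ln m\ln n}{|k_m+\overline{k_n}|^3}\lesssim\frac{\ln m}{(\ln m+|m-n|)^2}.
\]
It is Hermitian and its row sums are bounded, so it is bounded on $\ell^2$ by Schur's test. This handles the leading term of \eqref{eq:Km} for $t=0$. The $\cO(m^{-1})$ term is handled by the Cauchy--Schwarz inequality, since $\sum m^{-2}(\ln m)^2<\infty$. Differentiation in $y$ multiplies the bracket in \eqref{eq:Km} by $-k_m$ and preserves its form. This gives \eqref{eq:bessel} for $t=2$, and the claim follows by interpolation.

Next, let $0\le t\le3/2$, and let $D_m$ be the value of $D$ at $k_m$. We apply Proposition \ref{pr:tau} with $s=t$, and the Cauchy--Schwarz inequality in the region $|\zeta|\ge|k_m|/2$. We get
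\[
|\tau_m|^2\lesssim m^{2-2t}\int_\R D_m^{-2}|\zeta|^{2t}|\wh{\wt g}|^2\dd\zeta+\big(m^{-2t}+m^{-2\eta}\big)\|g\|^2_{\tH^t}.
\]
Since $\sum_mD_m^{-2}\lesssim1$ and $t\le\eta+1/2$, it follows that
\begin{equation}\label{eq:analysis}
\sum_m\frac{m^{2t-2}}{(\ln m)^2}|\tau_m|^2\lesssim\|g\|^2_{\tH^t}.
\end{equation}
For boundary data, $\sum m^{2t-2}(\ln m)^{-2}|c|^2\lesssim|c|^2$ when $t\le1/2$.

We now integrate \eqref{eq:bessel} in $\xi$. The weight $|\xi|^{2t}$ is absorbed by \eqref{eq:analysis} with $t=0$ in case (i), and by \eqref{eq:den} in case (ii). We find a summable sequence such that the squared $\tH^t(\Omega)$ norm of any finite sum of late terms is at most the sum of the corresponding entries. The convergence is therefore unconditional in the stated ranges.

{\it Step 3. Necessity.} In a Hilbert space, unconditional convergence implies $\sum\|\ub_n\|^2<\infty$ (Orlicz's theorem). For boundary data of parity $\eps=(-1)^{m+1}$ and fixed $\xi$, the leading part of \eqref{eq:term} is
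\[
\frac1{2\mu hk_m}(1+\eps M)\big[ye^{-k_my}Sc^+\big].
\]
We test with $\psi\phi_m$ and use \eqref{eq:packet}. As $\bb$ has a non-zero component of at least one parity, the term attached to $k_m$ has norm at least $Cm^{t-1}(\ln m)^{-3/2}$ in $\tH^t(\Omega_r)$, for all large even $m$ or all large odd $m$. Hence $t\le1/2$. For $\fb=(0,\psi(x))$ and even $m$, \eqref{eq:const} gives in the same way the lower bound $Cm^{t-2}(\ln m)^{-3/2}$. Hence $t\le3/2$.
\end{proof}

\begin{rem}
Inequalities \eqref{eq:bessel} and \eqref{eq:analysis} replace the Parseval identity of the scalar case. Theorem \ref{th:rate} (ii), with $t=0$ and $s<0$, shows that the class $\tL^2$ of internal sources cannot be enlarged to any $\tH^s$ with $s<0$. If $\fb\in\tH^1$, its contribution to $\ub-\ub^N$ is $o(N^{-1}\ell^{-1/2})$ in $\tL^2$, and the lower bound in Theorem \ref{th:rate} (iii) still holds. So under the assumptions of \cite{bns}, with $\bb\ne0$, the series converges in $\tH^1$ and in no $\tH^t$ with $t>1$, although $\ub\in\tH^3_\loc$.
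\end{rem}

We turn to the basis property. Let $\omega$ be non-critical in the sense of \cite{bns}. Following \cite{pagneux}, we attach to the $n$-th right-going mode the pairs $\Xb_n=(u_x,\sigma_{xz})$ and $\Yb_n=(-\sigma_{xx},u_z)$ of its displacements and stresses at $x=0$. The left-going modes correspond to $(-\Xb_n,\Yb_n)$. Fraser's relation \cite{fraser} states that $\langle\Xb_n,\Yb_{n'}\rangle=0$ for modes with different values of $\kappa^2$. Direct computation gives $J_n:=\langle\Xb_n,\Yb_n\rangle=i\gamma/2$.

\begin{coro}\label{co:basis}
In no order is the family $(\pm\Xb_n,\Yb_n)$ a Schauder basis of the energy space $\tH^1\times\tL^2\times\tL^2\times\tH^1$. In no order is the family $(\Xb_n)$ a Schauder basis of $\tL^2\times\tL^2$, or of $\tH^t\times(\tH^{1-t})'$ with $0\le t\le1$.
\end{coro}

\begin{proof}
The coordinate projections of a Schauder basis are uniformly bounded. By Fraser's relation, those attached to $\kappa_n=k_m$ would be
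\[
(\Xb,\Yb)\mapsto\frac{\langle\Xb,\Yb_n\rangle+\langle\Yb,\Xb_n\rangle}{2J_n}(\Xb_n,\Yb_n),\qquad\Xb\mapsto\frac{\langle\Xb,\Yb_n\rangle}{J_n}\Xb_n.
\]
We apply them to $\Xb=(0,\phi_m)$ and $\Yb=0$. By Proposition \ref{pr:res}, the first component of the result is a fixed multiple of the first component of $\Res_{k_m}\cR\,(0,\phi_m)$. By \eqref{eq:tau0} and \eqref{eq:Km}, with $N=m$, the leading part of this residue is
\[
\frac{\nu k_m\Phi(1)}{2h\ell^2}(1+\eps M)\big[ye^{-k_my}\pb\big].
\]
Testing with $\phi_m$ shows that the first component has $\tH^t$ norm at least $Cm^{t+1}\ell^{-7/2}$. On the other hand, $\|\phi_m\|_{\tH^s(\R)}\lesssim m^s\ell^{-1/2}$ for all $s$. The norms of the projections are thus at least $Cm(\ln m)^{-3}$ in all the spaces considered.
\end{proof}

\subsection{Summation in the optimal norm}

The two derivatives lost in Theorem \ref{th:range} can be recovered by weighting the terms. A smoothing in $x$ is also needed, because by \eqref{eq:ode} a single term is in general only $\tH^1$ when $\fb\in\tL^2$.

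\begin{theorem}\label{th:sum}
Let $\fb\in\tL^2(\Omega)$, $\bb=0$, and
\[
\ub^N_\sharp=\big(1-\rho^{-2}\partial_x^2\big)^{-2}\sum_{\Imag\kappa_n<\rho}\Big(1+\frac{\kappa_n^2}{\rho^2}\Big)^2\ub_n.
\]
Then $\|\ub-\ub^N_\sharp\|_{\tH^2(\Omega)}\lesssim\|\fb\|_{\tL^2(\Omega)}$, and $\|\ub-\ub_\sharp^N\|_{\tH^2(\Omega)}\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Let $m_N(k)=(1+k^2/\rho^2)^2$. At a simple pole, the principal part of $m_N\cR$ is $m_N(\kappa)\Pi_\kappa$. At the finitely many multiple poles, which are not real, the two differ by $\cO(\rho^{-2}(1+|\xi|)^{-1})$. After division by $m_N(\xi)$, this produces an error $\cO(\rho^{-1})\|\fb\|_{\tL^2}$ in $\tH^2(\Omega)$, which we ignore.

Let $\mathcal C_\xi$ be the boundary of the rectangle $|\Imag k|<\rho$, $|\Real k|<3\rho$ if $|\xi|\le2\rho$, and of the square $|\Imag k|,|\Real k|<\rho$ otherwise. By the residue theorem, the symbol of $\ub-\ub^N_\sharp$ is
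\[
\mathbf 1_{|\xi|>2\rho}\,\cR(\xi)+\frac{\mathcal I(\xi)}{m_N(\xi)},\qquad\mathcal I(\xi)=\frac1{2\pi i}\int_{\mathcal C_\xi}\frac{m_N(k)\cR(k)}{k-\xi}\dd k.
\]
The first term is controlled by \eqref{eq:real}. Since $\xi^2/m_N(\xi)\le\rho^2$, the uniform bound will follow from
\begin{equation}\label{eq:I}
\rho^{2-j}\|\partial_z^j\mathcal I(\xi)g\|_{\tL^2}\lesssim\|g\|_{\tL^2},\qquad j=0,1,2.
\end{equation}
By symmetry we consider the right half of $\mathcal C_\xi$. There $|k|$ is comparable to $\rho$, $|k\mp\xi|\ge\rho$ and $|m_N(k)|\lesssim a^2/\rho^2$. We use \eqref{eq:R} with the extension by zero. For the term $\Gamma_0*\wt g$, we have $(\rho+|\zeta|)^2D^{-2}|m_N(k)|\lesssim1$, and the contour has length $\cO(\rho)$. This term therefore satisfies \eqref{eq:I}.

For the term $K_\eps\tau$, let $y$ be the distance from $z$ to one face, and $y'$ the depth variable in \eqref{eq:tau0}. By \eqref{eq:tau0} and \eqref{eq:K2}, the kernel of the corresponding part of $\rho^{2-j}\partial_z^j\mathcal I(\xi)$ is bounded by a constant times
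\[
\int\frac{a^2}{\rho^2}(1+\rho y)(1+\rho y')e^{-a(y+y')}|\dd k|\lesssim\int e^{-a(y+y')/2}|\dd k|\lesssim\frac1{y+y'}.
\]
Hilbert's inequality then gives \eqref{eq:I}.

Finally, fix $\xi$ and $g\in\tH^2(I)^2$. As $m_N$ is bounded on $\mathcal C_\xi$, the proof of \eqref{eq:up2} applies to the horizontal sides. The vertical sides contribute $\cO(\rho^{-1/2})$, by Proposition \ref{pr:tau} and \eqref{eq:Knorm}. Thus $\mathcal I(\xi)g\to0$ in $\tH^2(I)$. By \eqref{eq:I} and density, this holds for every $g\in\tL^2(I)^2$. We conclude by dominated convergence in $\xi$.
\end{proof}

\section{The source problem in a regular 3D plate}

In this last section, $\Omega=\R^2\times I$ and $\Omega_R=\{|\xb|<R\}\times I$. We consider \eqref{eq:pb} with three-dimensional sources vanishing for $|\xb|>r$. As in \cite{bns}, we separate the Lamb modes from the shear horizontal (SH) modes. We do so in Fourier variables, where the separation is unitary and costs no derivative.

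\subsection{Separation of Lamb modes and SH modes}

For a unit vector $\theta\in\R^2$, we set $\Theta_\theta(U,V,U^\perp)=(iU\theta+U^\perp\theta^\perp,V)$. By rotation invariance, the symbol of \eqref{eq:pb} at $\xi=k\theta$ is $\Theta_\theta\big(\cA(k)\oplus\cA_{sh}(k)\big)\Theta_\theta^{-1}$, where $\cA_{sh}(k)=-\mu\partial_z^2+\mu k^2-\omega^2$ with Neumann conditions. Let $\varphi_n$, $n\ge0$, be the normalized functions proportional to $\cos(n\pi(z+h)/2h)$. Then
\begin{equation}\label{eq:sh}
\cA_{sh}(k)^{-1}=\sum_{n\ge0}\frac{\varphi_n\otimes\varphi_n}{\mu\big(k^2-(\kappa_n^{sh})^2\big)},\qquad(\kappa_n^{sh})^2=\frac{\omega^2}\mu-\frac{n^2\pi^2}{4h^2}.
\end{equation}
The set of thresholds becomes $\omega_\thr^{3D}=\omega_\thr\cup\{\sqrt\mu\,n\pi/2h,\ n\ge1\}$.

At $k=0$, the components $U$ and $V$ decouple, and $U$ solves the same problem as $U^\perp$. If $\omega$ is not of the form $\sqrt\mu\,n\pi/2h$, the modes at $k=0$ therefore have $U=U^\perp=0$, and $\gamma$ vanishes on them. In particular, $0$ is not a wavenumber when $\omega\notin\omega_\thr^{3D}$.

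For such $\omega$, we add the terms of \eqref{eq:sh} to the list $(\cT_n)$, and the propagative SH modes to the list $(\kappa_j,W_j)$, with $\kappa_j>0$ and $\gamma_j=2\mu\kappa_j$. We extend $S$ as $\diag(1,-1,1)$, so that $\Theta_\theta S=-\Theta_{-\theta}$. The modal decomposition is defined by
\[
\wh\ub_n(\xi)=\Theta_\theta\,\cT_n^+(|\xi|)\,\Theta_\theta^{-1}(\wh\fb,\wh\bb)(\xi),\qquad\theta=\xi/|\xi|.
\]
The multiplier $\theta\theta^T$ is the projection on gradient fields in the Helmholtz--Hodge decomposition, so this is the series considered in \cite[Theorem 3]{bns}. We denote by $\bb^L$ the source obtained from $\bb$ by applying this projection to its horizontal part. Only $\bb^L$ excites Lamb modes.

\begin{defi}
A wavefield $\ub$ is outgoing if there are smooth functions $A_j$ on the unit circle such that, with $\theta=\xb/|\xb|$,
\[
\ub-\sum_j\frac{e^{i\kappa_j|\xb|}}{|\xb|^{1/2}}A_j(\theta)\,\Theta_\theta W_j\in\tH^1(\{|\xb|>1\}\times I).
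\]
\end{defi}

Again, such a field satisfies $\|\ub\|_{\tH^1(\Omega_R)}=\cO(R^{1/2})$.

\subsection{The outgoing solution and its decomposition}

\begin{theorem}\label{th:3D}
(i) If $\omega\notin\omega_\thr^{3D}$, problem \eqref{eq:pb} has a unique outgoing solution, and it satisfies \eqref{eq:reg}. Theorems \ref{th:rate}, \ref{th:range} and \ref{th:sum} hold with the following changes: $\partial_x^2$ is replaced by the horizontal Laplacian, $\tH^s(\R^2)$ by $\tH^s(\R^3)$, and $\bb$ by $\bb^L$ in \eqref{eq:equiv} and in the condition $\bb\ne0$. In particular, the decomposition converges unconditionally in $\tL^2(\Omega_r)$ for all square integrable sources.

(ii) If $\omega\in\omega_\thr^{3D}$, there is $\fb\in\mathcal C_c^\infty(\Omega_r)$ such that every solution with $\bb=0$ satisfies $\|\ub\|_{\tH^1(\Omega_R)}\gtrsim R$ for large $R$.
\end{theorem}

\begin{proof}
{\it Step 1. Uniqueness.} Identity \eqref{eq:flux} holds for three-component modes in any direction $\theta$. The derivatives of the amplitudes $|\xb|^{-1/2}A_j(\theta)\Theta_\theta$ are $\cO(|\xb|^{-3/2})$, hence square integrable at infinity. Step 1 of the proof of Theorem \ref{th:wp}, in polar coordinates, gives $\sum\gamma_j\|A_j\|^2_{\tL^2}=0$. So a solution with zero sources lies in $\tH^1(\Omega)$, and it vanishes.

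{\it Step 2. Existence.} We set $\wh\ub=\Theta_\theta(\cR\oplus\cA_{sh}^{-1})^+(|\xi|)\Theta_\theta^{-1}(\wh\fb,\wh\bb)$, which defines a solution. Let $\theta_j=\operatorname{sign}(\kappa_j)\,\xi/|\xi|$. Let $\chi_j\in\mathcal C_c^\infty(\R^2\setminus\{0\})$ equal $1$ near the circle $|\xi|=|\kappa_j|$, and let
\[
\wh{\vb}_j(\xi)=\frac{2\kappa_j}{\gamma_j}\chi_j(\xi)\,\big\langle\Theta_{\theta_j}^{-1}(\wh\fb,\wh\bb)(\xi),W_j\big\rangle\,\Theta_{\theta_j}W_j.
\]
By \eqref{eq:realpart} and $\Theta_\theta S=-\Theta_{-\theta}$, the difference
\[
\wh\ub-\sum_j\frac{\wh\vb_j}{|\xi|^2-(\kappa_j+i0)^2}
\]
is locally bounded. By \eqref{eq:real} and \eqref{eq:sh}, it is the Fourier transform of a field in $\tH^1(\Omega)$. The $j$-th fraction corresponds to the convolution of the Schwartz function $\vb_j$ with $\frac i4\tH_0^{(1)}(|\kappa_j||\xb|)$ if $\kappa_j>0$, and with its conjugate if $\kappa_j<0$. By the asymptotics of the Hankel function, this convolution equals
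\[
C_j|\xb|^{-1/2}e^{i\kappa_j|\xb|}\,\wh\vb_j(\kappa_j\xb/|\xb|)+\cO(|\xb|^{-3/2}),
\]
and the remainder has first derivatives of the same order. Since $\wh\vb_j(\kappa_j\theta)$ is a smooth multiple of $\Theta_\theta W_j$, the field $\ub$ is outgoing. Estimate \eqref{eq:reg} follows as in 2D.

{\it Step 3. Convergence.} The Lamb part of $\ub-\ub^N$ has symbol $\Theta_\theta E_N(|\xi|)\Theta_\theta^{-1}$. The matrix $\Theta_\theta$ is unitary and independent of $z$, and the upper bounds of section 3 are uniform in $\xi$. They therefore apply to the Lamb part without change.

The SH part of $\ub-\ub^N$ is the sum over $n>N$ in \eqref{eq:sh}. The functions $\varphi_n$, $\varphi_n'$ and $\varphi_n''$ form three orthogonal families, and the denominators are comparable to $|\xi|^2+n^2$. By Parseval's identity and interpolation, the $\tH^t(\Omega)$ norm of this part is bounded by a constant times
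\[
N^{t-2}\|\fb\|_{\tL^2}\ \ (t\le2),\qquad N^{-1}\|\fb\|_{\tH^1}\ \ (t=2),\qquad N^{t-3/2}\|\bb\|_{\tL^2}\ \ (t\le1),
\]
for internal and boundary sources respectively. These bounds are negligible compared with the rates of Theorem \ref{th:rate}. For the same reason, the SH series converges unconditionally, in $\tH^2$ for $\fb\in\tL^2$ and in $\tH^1$ for $\bb\in\tL^2$. In Theorem \ref{th:sum}, its terms are multiplied by $m_N(\kappa_n^{sh})/m_N(|\xi|)$. These factors are bounded and tend to $1$, and they equal $1$ at the real poles. Convergence in $\tH^2$ is thus preserved.

The internal sources used for the lower bounds are vertical and excite no SH mode, so those proofs are unchanged. For boundary sources, $S\bb^\pm$ is replaced in the leading terms by $\bb^{L,\pm}$ with the sign of its vertical component reversed. If $\bb^L\ne0$, then $\int\bb^L\cdot\overline\bb=\|\bb^L\|_{\tL^2}^2>0$, so $\bb^L$ does not vanish identically on $\{|\xb|<r\}$. The same holds for each of its non-zero components of given parity. The test functions $\psi$ can therefore be chosen as before.

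{\it Step 4. Thresholds.} It is enough to find fields $\vb_R$, supported in $\overline{\Omega_R}$ and equal on $\Omega_r$ to a fixed non-zero field, which solve the homogeneous problem up to an error $\cO(R^{-2})$ in the dual of $\tH^1(I)^3$. Testing with $\overline{\vb_R}$ then gives $|\int\fb\cdot\overline{\vb_R}|\lesssim R^{-1}\|\ub\|_{\tH^1(\Omega_R)}$.

If $\omega=\sqrt\mu\,n\pi/2h$, we take $\vb_R=(\varphi_n(z)\nabla^\perp(x_1\chi_R),0)$. This field is divergence-free and traction-free. The error is $\mu$ times its horizontal Laplacian, which is $\cO(R^{-2})$.

Otherwise, let $\kappa,W_0,W_1$ be as in Step 3 of the proof of Theorem \ref{th:wp}. Let $\mathbf A(\xi)$ be the 3D symbol, $\xi_0=(\kappa,0)$ and $\bm w_0=\Theta_{e_1}W_0$. We need $\bm w_1,\bm w_2$ with $\mathbf A(\xi_0)\bm w_j+\partial_j\mathbf A(\xi_0)\bm w_0=0$. We take $\bm w_1=\Theta_{e_1}W_1$. If $\kappa\ne0$, we obtain $\bm w_2$ by differentiating $\mathbf A(\kappa\theta)\Theta_\theta W_0=0$ with respect to $\theta$. If $\kappa=0$, then $W_0$ is vertical, so $\Theta_\theta W_0$ does not depend on $\theta$, and we take $\bm w_2=\Theta_{e_2}W_1$. The field
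\[
\vb_R=e^{i\kappa x_1}\big(\chi_R\bm w_0-i\,\partial_1\chi_R\,\bm w_1-i\,\partial_2\chi_R\,\bm w_2\big)
\]
has the required properties.
\end{proof}

\end{document}
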